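\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\title[Quantized flag manifolds and projective geometry]{Quantized flag
manifolds and\\the fundamental theorem of projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The $C^*$-algebras of the quantized flag manifolds of a compact simple Lie
group $U$ do not depend on $q$, and their von Neumann algebras are all
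isomorphic. We show that in rank at least two the inclusions between these
algebras are rigid. We classify all matrix valued homomorphisms of finite
index that respect the inclusions: they are exactly the ones built from
corepresentations of $\C_q[U]$ and torus translations. This is a quantum
analogue of the fundamental theorem of projective geometry, in all Lie types.
It follows that the relative position of $\operatorname{rank}U$ type I factors
on one Hilbert space determines $q$, the root system, the algebras of
polynomial functions, and the Hopf $*$-algebra $\C_q[U]$.
\end{abstract}
\maketitle

\section{Introduction}
Let $U$ be a simply connected compact simple Lie group with maximal torus $T$,
and let $0<q<1$. By a theorem of Soibel'man \cite{S}, the irreducible
$*$-representations of the quantized function algebra $\C_q[U]$ correspond to
the symplectic leaves of $U$. Stokman \& Dijkhuizen \cite{SD} described their
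restrictions to the quantized flag manifolds $\C_q[U/K_S]$, where $S$ is a set
of simple roots. They deduced that the spectrum of the $C^*$-completion
$C_q(U/K_S)$ is the set of Schubert cells of $U/K_S$. This work was continued
by Stokman \cite{St} and by Neshveyev \& Tuset \cite{NT1}.

The answer does not involve $q$, and later results showed that the algebras
themselves forget it. Giselsson \cite{G} proved that $C_q(U)$ is independent
of $q$, equivariantly for $T$. The algebra $C_q(U/K_S)$ is the $C^*$-algebra
of a graph constructed from the Weyl group (see \cite{DZ} and the references
there, and \cite{MY}, \cite{SY} for the limit $q=0$). Its von Neumann
completion is just the algebra of all bounded operators on a separable Hilbert
space (cf.\ \cite{RY}, \cite{To}). One is led to ask how much of the geometry
of $U$, and of its quantization, the operator algebras contain at all.

For $q=1$ the corresponding question has a classical answer. A single flag
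manifold has a very large group of homeomorphisms. Rigidity appears when the
flag manifolds of $U$ are taken together with the projections between them,
that is, when one considers the building. The fundamental theorem of
projective geometry, extended to all types by Tits \cite{Ti}, says that in
rank at least two the building determines the group and has only the evident
symmetries. The known proofs use configurations of points, and a quantized
flag manifold has just one classical point.

In this paper we prove a theorem of this kind for $0<q<1$. Let $M_S$ be the
von Neumann algebra of the quantized flag manifold $U/K_S$. It is a subfactor
of $M=M_\emptyset$, and we call the family $(M_S)$ the quantized building. No
state, coproduct or dense subalgebra is part of the structure. By a
collineation we mean a normal unital $*$-homomorphism
\[
\varphi\colon M\to\tilde M\otimes\End(E),\qquad \dim E<\infty,
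\]
which maps each $M_S$ to a subfactor of finite index of
$\tilde M_S\otimes\End(E)$. Here $(\tilde M_S)$ is the building of a second
pair $(\tilde U,\tilde q)$. Our main result (Theorem \ref{main}) states that
in rank at least two a collineation exists only if $\tilde U=U$ and
$\tilde q=q$. In that case it is a direct sum of conjugations by irreducible
corepresentation matrices of $\C_q[U]$, each followed by a torus translation.

There are two principal consequences. The first is a rigidity theorem. An
isomorphism of quantized full flag manifolds that respects the partial flag
manifolds forces $q=\tilde q$, and it is the product of a torus translation
and an isomorphism of Dynkin diagrams. This holds for the von Neumann algebras
as well as for the $C^*$-algebras. For instance, the three $C^*$-algebras of
points, lines and flags of the quantum projective plane are independent of
$q$, whereas the two inclusions between them determine $q$. The second
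consequence is a reconstruction theorem. The universal CQG algebra acting on
the quantized building is $\C_q[U]$, extended by the adjoint torus. So the
quantum group, with its coproduct, can be read off from the relative position
of finitely many type I factors. We know of no earlier result of either kind,
even for $SU(3)$.

The proof starts from the restriction theorem of \cite{SD}. It shows that for
$S=\{\alpha_i\}$ the commutant of $M_S$ is the algebra of a single
$q$-oscillator. These oscillators satisfy the relations of Kashiwara's
$q$-boson algebra \cite{Ka}. The link between that algebra and Soibel'man's
representation is known from work of Kuniba, Okado \& Yamada \cite{KOY}, Saito
\cite{Sa} and Tanisaki \cite{Ta}; see also De Commer \& Neshveyev \cite{DN}.
The oscillators are unbounded, and the main difficulty is to show that a
collineation respects their domains. We do this by letting a neighbouring
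oscillator tend to infinity, using Calkin's representation \cite{Ca}. The
boson relations then force a collineation to act on each oscillator by an
affine substitution whose coefficients represent $U_q(\mathfrak g)$. That such
substitutions preserve the relations is a form of the known coaction of
$U_q(\mathfrak g)$ on the $q$-boson algebra. What is new is that there are no
others. Infinite-dimensional parameter spaces $E$ are not treated here
(cf.\ Remark \ref{open}).

Section 2 recalls the classical theorem, and section 3 collects the
representation theory that we use. In section 4 we define the quantized
building and construct the standard collineations. Section 5 deals with the
oscillators and section 6 with the regularity of collineations. The
classification is carried out in section 7, and its consequences are drawn in
section 8.

\section{Collineations of classical flag manifolds}
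This section serves as motivation and is not used in the proofs. Let $G$ be
the complexification of $U$ and $\Delta$ its set of simple roots. For
$S\subsetneq\Delta$ let $P_S$ be the standard parabolic subgroup and
$K_S=U\cap P_S$. The chambers of the building of $G$ are the points of $U/T$,
and its other simplices are the points of the manifolds $U/K_S\simeq G/P_S$.
A continuous type preserving automorphism of the building is the same thing as
an automorphism of $C(U/T)$ which maps each subalgebra $C(U/K_S)$ onto itself.
If the rank is at least two, Tits' theorem \cite[Ch.\ 5]{Ti} implies that the
group of these automorphisms is generated by $G$ and complex conjugation.

Write $G=UAN$ for the Iwasawa decomposition. The group $AN$ is the Poisson-Lie
dual of $U$, and it acts on $U/K_S$ by dressing transformations
(cf.\ Lu \& Weinstein \cite{LW}). After quantization the points of a group are
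replaced by the irreducible $*$-representations of its function algebra. For
$U$ the finite-dimensional ones are the points of $T$. For $AN$ the function
algebra is $U_q(\mathfrak g)$, and one obtains the modules $V(\lambda)$. The
dressing action becomes the adjoint action of $\C_q[U]$ (cf.\ \cite{RY}).
A quantum version of Tits' theorem should therefore say that the irreducible
finite-dimensional families of collineations are labelled by a dominant weight
and a point of the adjoint torus. This is what we shall prove.

\section{Preliminaries on irreducible $*$-representations}
We follow the conventions of \cite{SD}. Let $\mathfrak g$ be the Lie algebra
of $G$, with simple roots $\alpha_1,\dots,\alpha_r$, Cartan matrix $(a_{ij})$,
fundamental weights $\varpi_i$, root lattice $Q$ and dominant weights $P_+$.
We identify $\Delta$ with $[1,r]$. The form $(\cdot,\cdot)$ on weights is
induced by the Killing form, and $\sigma_0$ is the longest element of the Weyl
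group $W$. Set
\[
q_i:=q^{(\alpha_i,\alpha_i)/2},\qquad p_{ij}:=q^{-(\alpha_i,\alpha_j)},\qquad
p_i:=p_{ii}=q_i^{-2}.
\]
Thus $p_i>1$, and $p_{ij}<1$ if $i$ and $j$ are adjacent in the Dynkin
diagram. The Hopf $*$-algebra $U_q(\mathfrak g)$ is generated by commuting
invertible selfadjoint elements $K_i$ and by elements $X_i^\pm$, subject to
the quantum Serre relations and
\begin{equation}\label{Uq}
\begin{gathered}
K_iX_j^\pm K_i^{-1}=q^{\pm(\alpha_i,\alpha_j)}X_j^\pm,\qquad
(X_i^+)^*=q_i^{-1}X_i^-K_i,\\
X_i^+X_j^--X_j^-X_i^+=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\end{gathered}
\end{equation}
For $\lambda\in P_+$ let $V(\lambda)$ be the irreducible unitary module with
unit highest weight vector $v_\lambda$. The Hopf $*$-algebra $\C_q[U]$ is
spanned by the matrix coefficients $C^\lambda_{v;w}(X)=(Xw,v)$. If $v$ and $w$
have weights $\mu$ and $\nu$, we say that $C^\lambda_{v;w}$ has weight
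$(\mu,\nu)$. We write $C^\lambda_{\mu;\nu}$ when $v,w$ are unit vectors
spanning their weight spaces. The antipode $\mathsf S$ and its inverse map
$C^\lambda_{\mu;\nu}$ to non-zero multiples of
$C^{-\sigma_0\lambda}_{-\nu;-\mu}$.

For $S\subsetneq\Delta$, the algebra $\C_q[U/K_S]$ is spanned by the
$C^\lambda_{v;w}$ such that $w$ has weight zero and $X_i^\pm w=0$ for
$i\in S$. Its closure in the universal $C^*$-algebra $C_q(U)$ is $C_q(U/K_S)$.
Put $\Rc_\lambda:=\{C^\lambda_{v;v_\lambda}\mid v\in V(\lambda)\}$. The
factorized $*$-subalgebra $\mathcal A_S\subset\C_q[U/K_S]$ is the sum of the
spaces $\Rc_\lambda^*\Rc_\lambda$, where $\lambda$ runs through the
$\mathbb Z_+$-span of the $\varpi_k$ with $k\notin S$. Here and below a
product of subspaces denotes the linear span of the products. We need the
following commutation relation \cite[Prop.\ 3.2]{SD}.

\begin{Prop}\label{comm}
Let $v\in V(\lambda)$ and $w\in V(\Lambda)$ have weights $\mu$ and $\nu$. Then
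\[
(C^\lambda_{v;v_\lambda})^*C^\Lambda_{w;v_\Lambda}
-q^{(\mu,\nu)-(\lambda,\Lambda)}C^\Lambda_{w;v_\Lambda}(C^\lambda_{v;v_\lambda})^*
\]
lies in the span of the products
$(C^\lambda_{v';v_\lambda})^*C^\Lambda_{w';v_\Lambda}$ in which $v'$ and $w'$
have weights $\mu-\gamma$ and $\nu-\gamma$ for some $\gamma>0$. This span does
not change if the two factors are interchanged. In particular,
$\Rc_\lambda^*\Rc_\Lambda=\Rc_\Lambda\Rc_\lambda^*$.
\end{Prop}

Let $l_2=l_2(\mathbb Z_+)$, with standard basis $(e_n)$. The generators
$t_{kl}$ of $\C_q[SU(2)]$ act on $l_2$ by
\begin{equation}\label{su2}
\begin{aligned}
\pi_q(t_{11})e_n&=\sqrt{1-q^{2n}}\,e_{n-1},&\pi_q(t_{12})e_n&=-q^{n+1}e_n,\\
\pi_q(t_{21})e_n&=q^ne_n,&\pi_q(t_{22})e_n&=\sqrt{1-q^{2n+2}}\,e_{n+1}.
\end{aligned}
\end{equation}
Let $\pi_i$ be the composition of $\pi_{q_i}$ with the restriction map
$\C_q[U]\to\C_{q_i}[SU(2)]$ at the node $i$. For a reduced expression
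$\sigma=s_{i_1}\cdots s_{i_l}$ put
$\pi_\sigma:=\pi_{i_1}\otimes\dots\otimes\pi_{i_l}$ and
$\gamma_k:=s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}$. The first three parts of
the next theorem are due to Soibel'man \cite{S} and the last two to
Stokman \& Dijkhuizen. All five can be found in \cite[\S5]{SD}.

\begin{Thm}\label{known}
{\bf (i)} $\pi_\sigma$ is irreducible, and its equivalence class depends only
on $\sigma$.\\
{\bf (ii)} $\pi_\sigma(C^\lambda_{\sigma_0\lambda;\lambda})=0$ if
$\sigma\lambda\neq\sigma_0\lambda$.\\
{\bf (iii)} Up to a scalar of modulus one,
$\pi_\sigma(C^\lambda_{\sigma\lambda;\lambda})=
\bigotimes_{k=1}^l\pi_{q_{i_k}}(t_{21})^{(\lambda,\gamma_k^\vee)}$.\\
{\bf (iv)} Write $\sigma=\sigma'\sigma''$, with $\sigma''$ in the parabolic
subgroup $W_S$ and $\sigma'$ of minimal length in $\sigma W_S$. Then
$(\pi_{\sigma'}\otimes\pi_{\sigma''})(a)=\pi_{\sigma'}(a)\otimes1$ for
$a\in\C_q[U/K_S]$, and $\pi_{\sigma'}$ is irreducible on $\mathcal A_S$.\\
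{\bf (v)} Every irreducible $*$-representation of $C_q(U/T)$ is equivalent to
the restriction of some $\pi_\sigma$.
\end{Thm}

Write $\pi:=\pi_{\sigma_0}$, and let $H$ be its Hilbert space. Each reduced
expression of $\sigma_0$ identifies $H$ with a tensor power of $l_2$. We call
this identification a \emph{model}. There are models whose reduced expression
ends with any prescribed reduced word.

Reshetikhin \& Yakimov \cite[\S5]{RY} expressed the Haar state $h$ in terms of
$\pi$. On $T$-invariant elements their formula takes the form
\begin{equation}\label{Haar}
h(a)=\operatorname{Tr}\bigl(D\pi(a)\bigr),\qquad a\in C_q(U/T),
\end{equation}
with $D$ an injective positive trace class operator. The state $h$ is faithful
on $C_q(U)$ by coamenability (cf.\ \cite[\S2.7]{NT2}).

For $\gamma\in Q$ let $H_\gamma$ be the span of the vectors
$e_{n_1}\otimes\dots\otimes e_{n_l}$ with $\sum_kn_k\gamma_k=\gamma$. By
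Theorem \ref{known}{\bf (iii)} we may normalize the lowest weight vectors so
that
\begin{equation}\label{diag}
\pi(C^\lambda_{\sigma_0\lambda;\lambda})\xi=q^{(\lambda,\gamma)}\xi,\qquad
\xi\in H_\gamma.
\end{equation}
Hence the spaces $H_\gamma$ do not depend on the model. They are
finite-dimensional and vanish unless $\gamma\geq0$. The space $H_0$ is spanned
by a unit vector $\Omega$. A finite linear combination of standard basis
vectors will be called a \emph{finite} vector. The finite vectors of $H$ form
the algebraic direct sum $H^\fin$ of the $H_\gamma$, in every model.

\begin{Lem}\label{shift}
If $C$ is a matrix coefficient of weight $(\mu,\nu)$, then
$\pi(C)H_\gamma\subset H_{\gamma+\sigma_0\mu-\nu}$.
\end{Lem}
\begin{proof}
The operator $\pi_i(C)$ vanishes unless $s_i\mu-\nu=c\alpha_i$ for an integer
$c$. In that case it maps $e_n$ to a multiple of $e_{n+c}$, as one checks on
the generators \eqref{su2}. Expand $\pi(C)$ by the coproduct. A term with
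successive weights $\mu=\mu_0,\mu_1,\dots,\mu_l=\nu$ changes $\gamma$ by
$\sum_ks_{i_l}\cdots s_{i_{k+1}}(s_{i_k}\mu_{k-1}-\mu_k)=\sigma_0\mu-\nu$.
\end{proof}

\section{The quantized building}
{}From now on we assume that $r\geq2$. For $S\subsetneq\Delta$ set
\[
M_S:=\pi(\C_q[U/K_S])''\subset\B(H).
\]
By \eqref{Haar} this is the von Neumann algebra of the quantized flag manifold
with respect to the Haar state. We call the family $(M_S)$ the \emph{quantized
building} of $(U,q)$.

Choose a model ending with the longest element of $W_S$. By Theorem
\ref{known}{\bf (iv)} we have $H=H^S\otimes l_2^{\otimes k}$, where $k$ is the
length of that element, and
\begin{equation}\label{factor}
M_S=\pi(\mathcal A_S)''=\B(H^S)\otimes1.
\end{equation}
In particular $M:=M_\emptyset=\B(H)$. For $S=\{i\}$ we write
\[
H=H^i\otimes l_2,\qquad M_i=\B(H^i)\otimes1,\qquad N_i:=M_i'=1\otimes\B(l_2).
\]

\begin{Lem}\label{generate}
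{\bf (i)} $M_S$ is generated by the algebras $M_{\Delta\setminus\{k\}}$ with
$k\notin S$.\\
{\bf (ii)} $\bigcap_iM_i=\C$. Equivalently, the $N_i$ generate $M$.\\
{\bf (iii)} The $r$ algebras $M_{\Delta\setminus\{k\}}$ are distinct.
\end{Lem}
\begin{proof}
We have $\Rc_{\lambda+\mu}=\Rc_\lambda\Rc_\mu=\Rc_\mu\Rc_\lambda$. So
Proposition \ref{comm} gives
\[
\Rc_{\lambda+\mu}^*\Rc_{\lambda+\mu}=\Rc_\mu^*\Rc_\lambda^*\Rc_\mu\Rc_\lambda
=\Rc_\mu^*\Rc_\mu\Rc_\lambda^*\Rc_\lambda.
\]
Thus $\mathcal A_S$ is generated by the $\mathcal A_{\Delta\setminus\{k\}}$,
and {\bf (i)} follows from \eqref{factor}.

Formula \eqref{Haar} extends $h$ to a faithful normal state on $M$. The space
$L^2(M,h)$ is the orthogonal sum over $\lambda$ of the spans of the
$C^\lambda_{v;w}$ with $w$ of weight zero. The closure of $M_i$ is obtained by
imposing $X_i^\pm w=0$ in each summand. For $\lambda\neq0$ no non-zero $w$
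satisfies this for all $i$, which proves {\bf (ii)}. If two of the algebras in
{\bf (iii)} were equal, they would lie in every $M_i$, contrary to {\bf (ii)}.
\end{proof}

Let $(\tilde U,\tilde q)$ be a second pair of the same rank, with its simple
roots numbered by $[1,r]$ in any order. The objects attached to it are marked
with a tilde. Recall that a type I subfactor of a type I factor has finite
index precisely when its relative commutant is finite-dimensional.

\begin{Def}\label{defcoll}
Let $E\neq0$ be a finite-dimensional Hilbert space. A collineation with
parameter space $E$ is a normal unital $*$-homomorphism
$\varphi\colon M\to\tilde M\otimes\End(E)$ such that, for every
$S\subsetneq\Delta$, the algebra $\varphi(M_S)$ is a subfactor of finite index
of $\tilde M_S\otimes\End(E)$. An intertwiner from $\varphi_1$ to $\varphi_2$
is a map $c\in\Hom(E_1,E_2)$ with
$(1\otimes c)\varphi_1(x)=\varphi_2(x)(1\otimes c)$ for all $x\in M$.
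\end{Def}

So a collineation is a quantum family of maps in the sense of \cite{So}. An
isomorphism of buildings is a collineation with $E=\C$. The finite index
condition is a weak form of invertibility. It holds automatically for actions
of discrete quantum groups (see the proof of Theorem \ref{universal}).

We now construct collineations with $(\tilde U,\tilde q)=(U,q)$. Let
$T_\ad:=\Hom(Q,\mathbb T)$ be the adjoint torus. For $t\in T_\ad$ let $\hat t$
be the unitary which acts on $H_\gamma$ by $t(\gamma)$. In each model it is a
tensor product of diagonal operators, so it normalizes every $M_S$. For
$\lambda\in P_+$ let $C^\lambda=(C^\lambda_{a;b})$ be the corepresentation
matrix in an orthonormal basis of $V(\lambda)$, and let
$u^\lambda:=(\pi(C^\lambda_{a;b}))\in M\otimes\End(V(\lambda))$. This is a
unitary. Put
\begin{equation}\label{standard}
\varphi_{\lambda,t}(x):=(\hat t\otimes1)\,u^\lambda(x\otimes1)(u^\lambda)^*\,
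(\hat t^*\otimes1),\qquad x\in M.
\end{equation}

\begin{Lem}
$\varphi_{\lambda,t}$ is a collineation with parameter space $V(\lambda)$.
\end{Lem}
\begin{proof}
In the model used in \eqref{factor}, the coproduct formula gives
$u^\lambda=u'u''$ with unitaries $u'\in M_S\otimes\End(V(\lambda))$ and
$u''\in M_S'\otimes\End(V(\lambda))$. Hence
$u^\lambda(M_S\otimes1)(u^\lambda)^*=u'(M_S\otimes1)u'^*$. This algebra lies
in $M_S\otimes\End(V(\lambda))$, and its relative commutant is isomorphic to
$\End(V(\lambda))$.
\end{proof}

\section{Boson operators and their asymptotics}
The vector $v_{\varpi_i}$ generates a two-dimensional module for the $i$th
copy of $U_{q_i}(\mathfrak{sl}_2)$. Choose the unit vector $w_i$ of weight
$\varpi_i-\alpha_i$ so that the matrix coefficients of this module in the
basis $(v_{\varpi_i},w_i)$ are the $t_{kl}$. Define operators on $H^\fin$ by
\[
a_i:=\pi(C^{\varpi_i}_{\sigma_0\varpi_i;\varpi_i}),\qquad
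b_i:=\pi(C^{\varpi_i}_{\sigma_0\varpi_i;\varpi_i-\alpha_i}),\qquad
z_i:=a_i^{-1}b_i.
\]
By \eqref{diag} and Lemma \ref{shift}, $z_i$ maps $H_\gamma$ to
$H_{\gamma+\alpha_i}$. We write $z_i^*$ for its adjoint on $H^\fin$. The next
proposition is essentially known (cf.\ \cite{KOY}, \cite{Sa}, \cite{Ta}). We
prove it in our conventions.

\begin{Prop}\label{boson}
{\bf (i)} In a model ending with $s_i$ we have $z_i=1\otimes z$, where
\begin{equation}\label{z}
ze_n=\sqrt{p_i^{n+1}-1}\;e_{n+1}.
\end{equation}
{\bf (ii)} For all $i,j$,
\begin{equation}\label{bosonrel}
z_i^*z_j=p_{ij}\,z_jz_i^*+\delta_{ij}(p_i-1).
\end{equation}
{\bf (iii)} Let $i\neq j$, and write $H=H^j\otimes l_2$ and
$H^j=H^{ij}\otimes l_2$ in a model ending with $s_is_j$. Put $m:=-a_{ji}$ and
$\tau:=\pi_{q_j}(t_{11})^m$. Then, with $z$ as in \eqref{z},
\begin{equation}\label{expand}
z_i=(1\otimes z)\otimes\tau+\sum_{k=1}^mg_k\otimes c_k.
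\end{equation}
Here the $c_k$ are compact operators on $l_2$, and the $g_k$ and their
adjoints preserve the finite vectors of $H^j$. In particular, $z_i$ and $z_j$
commute if $a_{ij}=0$.
\end{Prop}
\begin{proof}
Let $\sigma\in W$ satisfy $\sigma\varpi_i\neq\sigma_0\varpi_i$, and put
$d:=\pi_\sigma(C^{\varpi_i}_{\sigma_0\varpi_i;\varpi_i-\alpha_i})$. The
coproduct formula and Theorem \ref{known}{\bf (ii)} give
\begin{equation}\label{two}
\begin{split}
(\pi_\sigma\otimes\pi_i)(C^{\varpi_i}_{\sigma_0\varpi_i;\varpi_i})
&=d\otimes\pi_{q_i}(t_{21}),\\
(\pi_\sigma\otimes\pi_i)(C^{\varpi_i}_{\sigma_0\varpi_i;\varpi_i-\alpha_i})
&=d\otimes\pi_{q_i}(t_{22}).
\end{split}
\end{equation}
Since $z=\pi_{q_i}(t_{21})^{-1}\pi_{q_i}(t_{22})$, the choice
$\sigma=\sigma_0s_i$ proves {\bf (i)}. It also proves {\bf (ii)} for $i=j$.

For $i\neq j$ apply Proposition \ref{comm} to the elements $x_i$ and $x_j$,
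where
$x_i:=C^{-\sigma_0\varpi_i}_{\alpha_i-\varpi_i;-\sigma_0\varpi_i}$. The only
weight of $V(-\sigma_0\varpi_i)$ below $\alpha_i-\varpi_i$ is $-\varpi_i$.
A correction term would therefore have $\gamma=\alpha_i=\alpha_j$, which is
impossible. Hence $x_i^*x_j=q^{(\alpha_i,\alpha_j)}x_jx_i^*$. Now
$\pi\circ\mathsf S$ is an anti-homomorphism which maps $x_j$ and $x_i^*$ to
non-zero multiples of $b_j$ and $b_i^*$. So $b_i^*b_j=p_{ij}b_jb_i^*$. By
\eqref{diag} and Lemma \ref{shift}, $a_i$ commutes with $a_j$, $b_j$ and
$b_j^*$, and likewise with $i$ and $j$ interchanged. This gives {\bf (ii)}.

For {\bf (iii)} write $\pi=\pi_{\sigma_0s_j}\otimes\pi_j$. Under the $j$th
copy of $U_{q_j}(\mathfrak{sl}_2)$ the vector $v_{\varpi_i}$ is invariant,
while $w_i$ is a highest weight vector of weight $m$. The matrix coefficients
in the column of $w_i$ are $t_{11}^m$ and multiples of $t_{11}^{m-k}t_{21}^k$
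for $1\leq k\leq m$. Thus
\[
a_i=a\otimes1,\qquad b_i=b\otimes\tau+\sum_{k=1}^m\pi_{\sigma_0s_j}(y_k)\otimes
\pi_{q_j}(t_{11}^{m-k}t_{21}^k)
\]
with $y_k\in\C_q[U]$. Here $a$ and $b$ are the two operators \eqref{two} for
$\sigma=\sigma_0s_js_i$, so that $a^{-1}b=1\otimes z$. The operator $a$ is
diagonal and $\pi_{q_j}(t_{21})$ is compact, and \eqref{expand} follows.
\end{proof}

\begin{Cor}\label{independent}
If $i$ and $j$ are adjacent and $a,c\geq1$, then $z_i^az_j^c\Omega$ and
$z_j^cz_i^a\Omega$ are linearly independent.
\end{Cor}
\begin{proof}
By \eqref{bosonrel} both vectors have norm
$\kappa:=\|z_i^a\Omega\|\,\|z_j^c\Omega\|>0$, and their inner product is
$p_{ij}^{ac}\kappa^2<\kappa^2$.
\end{proof}

Formula \eqref{expand} describes $N_i$ when the last tensor factor is far from
its ground state. To make this precise we fix a free ultrafilter $\omega$ on
$\mathbb N$. The ultrapower $\mathcal K^\omega$ of a Hilbert space
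$\mathcal K$ consists of the bounded sequences in $\mathcal K$, modulo those
that tend to zero in norm along $\omega$. Bounded operators act termwise on
ultrapowers, and we keep the same symbols for them.

Let $\Lc\subset l_2^\omega$ be the space of sequences that tend weakly to zero
along $\omega$. It is invariant under $\B(l_2)$, and the kernel of this
representation is the ideal of compact operators \cite{Ca}. Consequently
$\tau$ acts on $\Lc$ as a unitary $s$, namely the $m$th power of the backward
shift. If $i$ and $j$ are adjacent, the spectrum of $s$ is the whole circle,
and so the powers $s^k$ ($k\in\mathbb Z$) are linearly independent. We regard
$H^j\otimes\Lc$ as a closed subspace of $H^\omega$ by sending
$\eta\otimes(\xi_n)$ to $(\eta\otimes\xi_n)$.

\begin{Prop}\label{limit}
Let $i\neq j$, and let $x\in N_i\simeq\B(l_2)$ have matrix $(x_{ab})$. Then $x$
preserves the subspace $H^j\otimes\Lc=H^{ij}\otimes l_2\otimes\Lc$ of
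$H^\omega$, and
\[
x(\eta\otimes e_b\otimes\xi)=\sum_ax_{ab}\,\eta\otimes e_a\otimes s^{a-b}\xi,
\qquad\eta\in H^{ij},\ \xi\in\Lc.
\]
\end{Prop}
\begin{proof}
We may assume that $\eta$ is finite, and we represent $\xi$ by a sequence of
finite vectors $\xi_n$. Put $\zeta^l_n:=\eta\otimes e_l\otimes\tau^l\xi_n\in
H^\fin$. These vectors represent $\zeta^l:=\eta\otimes e_l\otimes s^l\xi$. In
the adjoint of \eqref{expand}, $g_k^*(\eta\otimes e_l)$ is a fixed vector and
$c_k^*\tau^l\xi_n$ tends to zero. Moreover $\tau^*\tau-1$ is compact. Hence
\[
\lim_{n\to\omega}\Bigl\|z_i^*\zeta^l_n-\sqrt{p_i^l-1}\;\zeta_n^{l-1}\Bigr\|=0,
\]
where the second term is absent for $l=0$.

Let $\varepsilon_{ab}$ be the matrix units of $N_i$. The bounded operator
$g:=\sum_{k\geq1}(p_i^k-1)^{-1/2}\varepsilon_{k,k-1}$ satisfies
$gz_i^*=1-\varepsilon_{00}$ on $H^\fin$. Applying it, we find in $H^\omega$
\[
(1-\varepsilon_{00})\zeta^0=0,\qquad
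(1-\varepsilon_{00})\zeta^l=\sqrt{p_i^l-1}\;g\zeta^{l-1}\quad(l\geq1).
\]
We claim that $\zeta^l=\varepsilon_{l0}\zeta^0$. This holds for $l=0$. If it
holds for $l-1$, then $(1-\varepsilon_{00})\zeta^l=\varepsilon_{l0}\zeta^0$.
This vector has norm $\|\zeta^0\|=\|\zeta^l\|$, so it equals $\zeta^l$.

The series $x\varepsilon_{b0}=\sum_ax_{ab}\varepsilon_{a0}$ converges in norm.
Therefore $x\zeta^b=\sum_ax_{ab}\zeta^a$. It remains to replace $\xi$ by
$s^{-b}\xi$.
\end{proof}

\section{Regularity of collineations}
In this section and the next we fix a collineation
$\varphi\colon M\to\tilde M\otimes\End(E)$. A normal representation of a type
I factor is a multiple of the irreducible one. So there are finite-dimensional
Hilbert spaces $F$, $F_i$ and unitaries
\[
\Psi\colon\tilde H\otimes E\to H\otimes F,\qquad
\Theta_i\colon\tilde H^i\otimes E\to H^i\otimes F_i
\]
such that $\varphi(x)=\Psi^*(x\otimes1)\Psi$ on $M$ and
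$\varphi(x)=\Theta_i^*(x\otimes1)\Theta_i$ on $M_i$. We let operators act as
the identity on the tensor factors on which they are not defined. Then
$\Psi\Theta_i^*$ commutes with $\B(H^i)$. Hence
\begin{equation}\label{split}
\Psi=\Phi_i\Theta_i\quad\text{with a unitary}\quad
\Phi_i\colon l_2\otimes F_i\to l_2\otimes F.
\end{equation}
We study $\varphi$ through the homomorphism in the opposite direction,
\[
\beta\colon\tilde M\to M\otimes\End(F),\qquad\beta(y):=\Psi(y\otimes1)\Psi^*.
\]
By \eqref{split} we have $\beta(y)=\Phi_i(y\otimes1)\Phi_i^*\in
N_i\otimes\End(F)$ for $y\in\tilde N_i$.

So far $\Phi_i$ is an arbitrary unitary. The presence of a neighbouring node
restricts it as follows.

\begin{Prop}\label{regular}
$\Phi_i$ maps $l_2^\fin\otimes F_i$ onto $l_2^\fin\otimes F$.
\end{Prop}
\begin{proof}
Let $\Pi_l:=\beta(\tilde\varepsilon_{ll})$, where the $\tilde\varepsilon_{ll}$
are the diagonal matrix units of $\tilde N_i$. As an operator on
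$l_2\otimes F$, $\Pi_l$ is the projection onto $\Phi_i(e_l\otimes F_i)$. Write
$\Pi_l(a,b)\in\End(F)$ for its matrix entries. We first show that there is a
constant $d$ such that
\begin{equation}\label{band}
\Pi_l(a,b)=0\quad\text{for all $l$ and all $a,b$ with $|a-b|>d$}.
\end{equation}

Choose $j$ adjacent to $i$ in the Dynkin diagram of $U$, and use models ending
with $s_is_j$ for both $H$ and $\tilde H$. Pass to the ultrapowers. The
operator $\Theta_j$ maps $\tilde H^j\otimes\Lc\otimes E$ onto
$H^j\otimes\Lc\otimes F_j$ and acts trivially on $\Lc$. The operator $\Phi_j$
is a finite matrix over $\B(l_2)$, so it induces a unitary
$\Lc\otimes F_j\to\Lc\otimes F$. By Proposition \ref{limit} for $\tilde U$,
the diagonal operator $\tilde\varepsilon_{ll}$ acts on $\tilde H^j\otimes\Lc$
through the first factor only. Since $\Psi=\Phi_j\Theta_j$, it follows that
\[
\Pi_l=\Phi_jR_l\Phi_j^*\quad\text{on }H^j\otimes\Lc\otimes F,
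\]
where $R_l\in\B(H^j\otimes F_j)$ acts trivially on $\Lc$.

Fix a unit vector $\eta\in H^{ij}$, and take the matrix entry of this identity
between the vectors $\eta\otimes e_b$ and $\eta\otimes e_a$ of $H^j$. As
$\Pi_l$ is a finite matrix over $N_i$, the left hand side is computed by
Proposition \ref{limit} for $U$. We obtain
\[
s^{a-b}\otimes\Pi_l(a,b)\in\Phi_j\bigl(1\otimes\End(F_j)\bigr)\Phi_j^*
\subset\B(\Lc\otimes F).
\]
The algebra in the middle is finite-dimensional and does not depend on $l$,
$a$ or $b$. The powers of $s$ are linearly independent. So only finitely many
differences $a-b$ occur with a non-zero entry, which proves \eqref{band}.

By \eqref{band} the spaces $\Pi_l(e_b\otimes F)$ consist of finite vectors,
and two of them are orthogonal if the values of $b$ differ by more than $2d$.
Since $\Pi_l$ has finite rank, only finitely many of them are non-zero. Thus
$\Phi_i(e_l\otimes F_i)\subset l_2^\fin\otimes F$. Conversely, let $\xi$ be a
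finite vector of $l_2\otimes F$. The vectors $\Pi_l\xi$ ($l\geq0$) are mutually
orthogonal, and by \eqref{band} they lie in one finite-dimensional space. So
almost all of them vanish, which means that $\Phi_i^*\xi$ is finite.
\end{proof}

We can now apply $\beta$ to the unbounded operators $\tilde z_i$. Put
\[
Z_i:=\Phi_i(\tilde z_i\otimes1)\Phi_i^*,\qquad
Z_i^*:=\Phi_i(\tilde z_i^*\otimes1)\Phi_i^*.
\]
Here, by Proposition \ref{boson}{\bf (i)}, we view $\tilde z_i$ (and below
also $z_i$) as an operator on $l_2^\fin$. The operators $Z_i$ and $Z_i^*$ are
mutually adjoint on $l_2^\fin\otimes F$. Through a model ending with $s_i$
they also act on $H^\fin\otimes F$. Since $\tilde z_i$ is an injective raising
operator,
\begin{equation}\label{noeigen}
\text{$Z_i$ has no non-zero finite-dimensional invariant subspace.}
\end{equation}

\begin{Cor}
On $H^\fin\otimes F$ we have
\begin{equation}\label{Zrel}
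Z_i^*Z_j=\tilde p_{ij}\,Z_jZ_i^*+\delta_{ij}(\tilde p_i-1).
\end{equation}
\end{Cor}
\begin{proof}
Let $\xi\in H^\fin\otimes F$ and $\eta\in\tilde H^\fin\otimes E$. By
\eqref{split} and Proposition \ref{regular}, $\Psi\eta$ lies in the algebraic
tensor product $H^i\otimes l_2^\fin\otimes F$, and
\[
(Z_i\xi,\Psi\eta)=(\xi,\Psi\tilde z_i^*\eta),\qquad
(Z_i^*\xi,\Psi\eta)=(\xi,\Psi\tilde z_i\eta)
\]
for every $i$. Apply these identities twice and use \eqref{bosonrel} for
$\tilde U$. It follows that the two sides of \eqref{Zrel}, applied to $\xi$,
have the same inner product with $\Psi\eta$. Such vectors are dense.
\end{proof}

\section{Classification of collineations}
The operator $z_i^cz_i^{*d}$ kills $e_n$ for $n<d$ and maps $e_d$ to a
non-zero multiple of $e_c$. Hence there are unique expansions
\[
Z_i=\sum_{c,d\geq0}z_i^cz_i^{*d}\otimes Z^i_{cd},\qquad
Z_i^*=\sum_{a,b\geq0}z_i^az_i^{*b}\otimes Y^i_{ab}
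\]
with coefficients in $\End(F)$, in which only finitely many terms occur for
each value of the second index. Comparison of matrix entries gives
$Y^i_{ab}=(Z^i_{ba})^*$.

\begin{Lem}\label{coefficients}
Let $i\neq j$. For all $a,b,c,d\geq0$,
\begin{equation}\label{coef}
p_{ij}^{bc}\,Y^i_{ab}Z^j_{cd}=\tilde p_{ij}\,p_{ij}^{ad}\,Z^j_{cd}Y^i_{ab}.
\end{equation}
If $i$ and $j$ are adjacent for $U$, and $ac\neq0$ or $bd\neq0$, then both
sides vanish.
\end{Lem}
\begin{proof}
Denote the two sides of \eqref{coef} by $G_{abcd}$ and $G'_{abcd}$. Insert the
expansions in \eqref{Zrel} and move the starred operators to the right by
\eqref{bosonrel}. This gives
\begin{equation}\label{sum}
\sum_{a,b,c,d}\bigl(z_i^az_j^cz_i^{*b}z_j^{*d}\otimes G_{abcd}
-z_j^cz_i^az_j^{*d}z_i^{*b}\otimes G'_{abcd}\bigr)=0,
\end{equation}
the sum being finite on each $H_\gamma\otimes F$. The two monomials in a
summand coincide if $i$ and $j$ are not adjacent, or if $ac=bd=0$. So a
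summand is zero as soon as the lemma holds for its indices.

We use induction on $b+d$ and restrict \eqref{sum} to
$H_{b\alpha_i+d\alpha_j}\otimes F$. The summands with smaller $b+d$ are zero.
Those with a larger $b$ or a larger $d$ kill this space. The remaining
summands have the given $b$ and $d$, and they take values in the distinct
spaces $H_{a\alpha_i+c\alpha_j}\otimes F$. So each of them vanishes
separately, that is,
\[
(\xi,z_j^dz_i^b\Omega)\;z_i^az_j^c\Omega\otimes G_{abcd}
=(\xi,z_i^bz_j^d\Omega)\;z_j^cz_i^a\Omega\otimes G'_{abcd}
\]
for all $\xi\in H_{b\alpha_i+d\alpha_j}$. The four vectors obtained from
$\Omega$ here are non-zero. If the monomials coincide we get
$G_{abcd}=G'_{abcd}$. Otherwise Corollary \ref{independent} gives
$G_{abcd}=G'_{abcd}=0$.
\end{proof}

Classically $z_i$ is a complex coordinate on the open Schubert cell. The next
lemma thus says that collineations are holomorphic.

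\begin{Lem}\label{holomorphic}
$Z_i$ is a polynomial in $z_i$ with coefficients in $\End(F)$.
\end{Lem}
\begin{proof}
We must show that $Y:=Y^i_{ab}$ is zero for $a\geq1$. Choose $j$ adjacent to
$i$. By Lemma \ref{coefficients} we have $Z^j_{c0}Y=0$ for $c\geq1$, and
$Z^j_{00}Y$ is a multiple of $YZ^j_{00}$. So $Z_j$ preserves the
finite-dimensional space $e_0\otimes YF$. By \eqref{noeigen}, $Y=0$.
\end{proof}

\begin{Lem}\label{affine}
We have $\tilde p_i=p_i$ and $Z_i=z_i\otimes A_i+1\otimes B_i$, with $A_i$
normal and invertible.
\end{Lem}
\begin{proof}
We drop the index $i$ and write $Z=\sum_{c=0}^nz^c\otimes L_c$ with
$L_n\neq0$. By \eqref{noeigen}, $n\geq1$. The product $z^{*b}z^c$ equals
$p^{bc}z^cz^{*b}$ plus a combination of the $z^{c-k}z^{*(b-k)}$ with $k\geq1$.
So the coefficient of $z^nz^{*b}$ in $Z^*Z=\tilde pZZ^*+\tilde p-1$ gives
\[
p^{bn}L_b^*L_n=\tilde p\,L_nL_b^*,\qquad0\leq b\leq n.
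\]
For $b=n$ we take the trace and obtain $\tilde p=p^{n^2}$. It follows that
$L_n$ is normal and that
\begin{equation}\label{raise}
L_n^*L_b=p^{n(n-b)}L_bL_n^*.
\end{equation}
Let $v$ be a unit eigenvector of $L_n$ whose eigenvalue $\kappa$ has maximal
modulus. Then $\kappa\neq0$, and $L_bv=0$ for $b<n$ by \eqref{raise}, because
$p>1$. Hence $\xi:=e_0\otimes v$ satisfies
$Z^k\xi=\kappa^kz^{kn}e_0\otimes v$, and
\begin{equation}\label{norm1}
\|Z^k\xi\|^2=|\kappa|^{2k}\prod_{m=1}^{kn}(p^m-1).
\end{equation}
On the other hand $\Phi^*\xi=\sum_le_l\otimes v_l$ is a finite sum, so that
\begin{equation}\label{norm2}
\|Z^k\xi\|^2=\sum_l\|v_l\|^2\prod_{m=l+1}^{l+k}(\tilde p^m-1)
=f(\tilde p^k)\prod_{m=1}^k(\tilde p^m-1),
\end{equation}
where $f(x):=\sum_l\|v_l\|^2\prod_{m=1}^l(\tilde p^mx-1)/(\tilde p^m-1)$ is a
non-zero polynomial. Compare the ratios of consecutive terms in \eqref{norm1}
and \eqref{norm2}, and put $y=p^{kn}$, so that $\tilde p^k=y^n$. We get
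\[
|\kappa|^2f(y^n)\prod_{m=1}^n(p^my-1)=(\tilde py^n-1)\,f(\tilde py^n).
\]
This holds for infinitely many $y$, hence identically. Therefore the
polynomial $\prod_{m=1}^n(p^my-1)$ is invariant under multiplication of $y$ by
$n$th roots of unity. Its zeros are positive, so $n=1$ and $\tilde p=p$.

Put $A:=L_1$ and $B:=L_0$. By \eqref{raise}, $B$ preserves
$\ker A^*=\ker A$. So $Z$ preserves $e_0\otimes\ker A$, and $A$ is invertible
by \eqref{noeigen}.
\end{proof}

\begin{Prop}\label{relations}
The Cartan matrices of $U$ and $\tilde U$ are equal, and $q=\tilde q$. For all
$i,j$,
\begin{equation}\label{AB}
\begin{gathered}
A_i^*A_j=A_jA_i^*,\qquad A_i^*B_j=p_{ij}B_jA_i^*,\\
B_i^*B_j-p_{ij}B_jB_i^*=\delta_{ij}(p_i-1)(1-A_i^*A_i).
\end{gathered}
\end{equation}
\end{Prop}
\begin{proof}
Let $i\neq j$. For $(a,b,c,d)=(0,1,1,0)$, formula \eqref{coef} reads
$p_{ij}A_i^*A_j=\tilde p_{ij}A_jA_i^*$. Taking determinants we find
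$p_{ij}=\tilde p_{ij}$. For $i=j$ this equality is part of Lemma \ref{affine}.
Now $a_{ij}=2\log p_{ij}/\log p_i$, so the Cartan matrices agree. Then
$p_i=\tilde p_i$ gives $q=\tilde q$. The relations \eqref{AB} with $i\neq j$
are cases of \eqref{coef}. Those with $i=j$ are the coefficients of
$z_iz_i^*$, $z_i^*$ and $1$ in \eqref{Zrel}.
\end{proof}

We may now identify $(\tilde U,\tilde q)$ with $(U,q)$. A finite-dimensional
Hilbert space with operators $A_i,B_i$ satisfying \eqref{AB}, the $A_i$ being
invertible, will be called a \emph{datum}. Morphisms of data are linear maps
that commute with all $A_i,B_i$ and with their adjoints.

\begin{Lem}\label{data}
For $\lambda\in P_+$ and $t\in T_\ad$ the formulas
\begin{equation}\label{dictionary}
A_i=t(\alpha_i)^{-1}K_i,\qquad B_i=(q_i^{-1}-q_i)(X_i^+)^*
\end{equation}
define an irreducible datum $V(\lambda,t)$ on $V(\lambda)$. These data are
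mutually non-isomorphic, and every datum is an orthogonal direct sum of them.
\end{Lem}
\begin{proof}
Every datum is an orthogonal sum of irreducible ones, so consider an
irreducible datum. The $A_i$ are commuting normal operators. The operator
$B_j$ multiplies the joint eigenvalues of the $A_i^*$ by the positive numbers
$p_{ij}$. Hence the unitaries $A_i|A_i|^{-1}$ commute with all $A_j$ and
$B_j$. They are therefore scalars, which we write as $t(\alpha_i)^{-1}$.

Define $K_i>0$ and $X_i^+$ by \eqref{dictionary}, and put
$X_i^-:=q_i(X_i^+)^*K_i^{-1}$. The first line of \eqref{AB} says that the
$K_i$ commute and that the first line of \eqref{Uq} holds. Given this, we have
\[
X_i^+X_j^--X_j^-X_i^+=
\frac{q_j\,(B_i^*B_j-p_{ij}B_jB_i^*)\,K_j^{-1}}{(q_i^{-1}-q_i)(q_j^{-1}-q_j)},
\]
so the second lines of \eqref{AB} and \eqref{Uq} are equivalent as well.

An irreducible finite-dimensional module for the relations \eqref{Uq} is
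generated by a highest weight vector, and it is determined by the eigenvalues
of the $K_i$ on that vector. When the $K_i$ are positive, the representation
theory of $U_{q_i}(\mathfrak{sl}_2)$ shows that this weight is some
$\lambda\in P_+$. So the module is $V(\lambda)$, and its invariant inner
product is unique up to a scalar. This proves all assertions.
\end{proof}

\begin{Lem}\label{faithful}
The assignment $\varphi\mapsto(F,A_i,B_i)$ is a fully faithful $*$-functor from
collineations to data.
\end{Lem}
\begin{proof}
Consider two collineations, distinguished by superscripts $1$ and $2$. A map
$c\colon E^1\to E^2$ intertwines them if and only if
$\Psi^2(1\otimes c)(\Psi^1)^*$ commutes with $M$, that is, if and only if
\[
\Psi^2(1\otimes c)=(1\otimes c')\Psi^1
\]
for some $c'\colon F^1\to F^2$. By symmetry, the maps $c'$ that occur are
exactly the intertwiners from $\beta^1$ to $\beta^2$. The correspondence
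$c\mapsto c'$ is linear and injective, and it respects products and adjoints.

By Lemma \ref{generate}{\bf (ii)}, $c'$ intertwines $\beta^1$ and $\beta^2$ if
and only if it does so on each $N_i$. This means that
$(\Phi_i^2)^*(1\otimes c')\Phi_i^1$ commutes with $\B(l_2)$. This operator
preserves finite vectors, so by \eqref{z} it is equivalent to require that it
commute with $z_i$ and $z_i^*$. In other words $1\otimes c'$ must intertwine
the operators $Z_i$ and $Z_i^*$. By Lemma \ref{affine} this says that $c'$ is
a morphism of data.
\end{proof}

\begin{Lem}\label{identify}
The datum of $\varphi_{\lambda,t}$ is isomorphic to $V(\lambda,t)$.
\end{Lem}
\begin{proof}
We can take $F=V(\lambda)$ and $\Psi=(u^\lambda)^*(\hat t^*\otimes1)$. With
$u_i:=(\pi_i(C^\lambda_{a;b}))$ we then have
\[
Z_i=t(\alpha_i)^{-1}\,u_i^*(z_i\otimes1)u_i.
\]
The entries of $u_i$ in a weight basis are weighted shifts. Modulo compact
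operators $\pi_{q_i}(t_{12})$ and $\pi_{q_i}(t_{21})$ vanish, and
$\pi_{q_i}(t_{11})$ is the backward shift. So if $w\in V(\lambda)$ has weight
$\mu$ and $m:=(\mu,\alpha_i^\vee)$, then
\[
u_i(e_l\otimes w)=e_{l-m}\otimes w+o(1)\qquad(l\to\infty),
\]
and the error involves only vectors $e_n$ with $|n-l|$ bounded. For weight
vectors $w,w'$ it follows from \eqref{z} that
\[
(A_iw,w')=\lim_{l\to\infty}
\frac{\bigl(Z_i(e_l\otimes w),e_{l+1}\otimes w'\bigr)}{\sqrt{p_i^{l+1}-1}}
=t(\alpha_i)^{-1}q_i^m\,(w,w').
\]
Thus $A_i=t(\alpha_i)^{-1}K_i$ on $V(\lambda)$. By Lemma \ref{data} the datum
is a sum of data $V(\lambda_k,t)$, and $\bigoplus_kV(\lambda_k)$ has the same
character as $V(\lambda)$. So it is $V(\lambda,t)$.
\end{proof}

Proposition \ref{relations} and Lemmas \ref{data}--\ref{identify} together
give the main theorem.

\begin{Thm}\label{main}
Let $U$ and $\tilde U$ be simply connected compact simple Lie groups of rank
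$r\geq2$, and let $q,\tilde q\in(0,1)$.\\
{\bf (i)} If there is a collineation $M\to\tilde M\otimes\End(E)$, then $U$
and $\tilde U$ have the same Cartan matrix and $q=\tilde q$.\\
{\bf (ii)} Every collineation $M\to M\otimes\End(E)$ is unitarily equivalent
to a direct sum of the collineations $\varphi_{\lambda,t}$
\textup{(}$\lambda\in P_+$, $t\in T_\ad$\textup{)} defined by
\eqref{standard}.\\
{\bf (iii)} The space of intertwiners from $\varphi_{\lambda,t}$ to
$\varphi_{\lambda',t'}$ consists of the scalars if
$(\lambda,t)=(\lambda',t')$, and it is zero otherwise.
\end{Thm}

\section{Rigidity and reconstruction}
An isomorphism of Dynkin diagrams identifies the corresponding Hopf
$*$-algebras $\C_q[U]$ and their representations $\pi$. Hence it induces an
isomorphism of quantized buildings, which we call a diagram isomorphism.

\begin{Thm}\label{rigidity}
Let $U$ and $\tilde U$ have rank at least two. Let $\theta\colon M\to\tilde M$
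be a $*$-isomorphism which maps the set of subalgebras
$M_{\Delta\setminus\{k\}}$ onto the corresponding set for $\tilde U$. Then
$U\simeq\tilde U$ and $q=\tilde q$, and $\theta$ is a diagram isomorphism
followed by conjugation with $\hat t$ for a unique $t\in T_\ad$. In
particular, $\theta$ maps the polynomial algebras $\pi(\C_q[U/K_S])$ onto
those of $\tilde U$.
\end{Thm}
\begin{proof}
The ranks agree by Lemma \ref{generate}{\bf (iii)}. Number the simple roots of
$\tilde U$ so that
$\theta(M_{\Delta\setminus\{k\}})=\tilde M_{\Delta\setminus\{k\}}$ for all
$k$. By Lemma \ref{generate}{\bf (i)}, $\theta$ is a collineation with $E=\C$.
Theorem \ref{main} shows that the numbering is an isomorphism of Dynkin
diagrams, that $q=\tilde q$, and that $\theta$ becomes $\varphi_{0,t}$ for a
unique $t$. The last assertion follows from Lemma \ref{shift}.
\end{proof}

\begin{Cor}
The same conclusions hold for a $*$-isomorphism
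$\theta\colon C_q(U/T)\to C_{\tilde q}(\tilde U/\tilde T)$ which maps the set
of subalgebras $C_q(U/K_{\Delta\setminus\{k\}})$ onto the corresponding set
for $\tilde U$.
\end{Cor}
\begin{proof}
The representation $\pi$ is faithful on $C_q(U/T)$ by \eqref{Haar} and the
faithfulness of $h$. For $\sigma\neq\sigma_0$ and $\lambda$ regular,
$\pi_\sigma$ kills the non-zero element
$(C^\lambda_{\sigma_0\lambda;\lambda})^*C^\lambda_{\sigma_0\lambda;\lambda}$.
By Theorem \ref{known}{\bf (v)}, $\pi$ is therefore the only faithful
irreducible representation, up to equivalence. So $\tilde\pi\circ\theta$ is
equivalent to $\pi$, and $\theta$ extends to an isomorphism as in Theorem
\ref{rigidity}.
\end{proof}

In particular, for $q\neq\tilde q$ none of the isomorphisms
$C_q(U/T)\simeq C_{\tilde q}(U/T)$ provided by \cite{G} respects all partial
flag manifolds.

We turn to the reconstruction of the quantum group. Recall that a CQG algebra
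is a Hopf $*$-algebra spanned by the coefficients of its finite-dimensional
unitary corepresentations \cite{DK}. It is the group algebra of the dual
discrete quantum group. We say that a CQG algebra $\mathcal O$ \emph{acts on
the building} if $M$ is a left $\mathcal O$-module $*$-algebra, and each
operator $x\mapsto a\triangleright x$ is normal and preserves all $M_S$.

Let $\mathcal H:=\C_q[U]\rtimes T_\ad$. It is generated by $\C_q[U]$ and by
unitary group-like elements $t\in T_\ad$, with
\[
tCt^{-1}=t\bigl(\sigma_0(\mu-\nu)\bigr)\,C
\]
for $C$ of weight $(\mu,\nu)$. This is a CQG algebra, and its irreducible
unitary corepresentations are the matrices $tC^\lambda$. By Lemma \ref{shift}
the formulas
\[
a\triangleright x:=\sum\pi(a_{(1)})\,x\,\pi(\mathsf Sa_{(2)})\quad
(a\in\C_q[U]),\qquad t\triangleright x:=\hat tx\hat t^*
\]
make $M$ an $\mathcal H$-module $*$-algebra. The matrix with entries
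$tC^\lambda_{a;b}\triangleright x$ is $\varphi_{\lambda,t}(x)$, so $\mathcal H$
acts on the building.

\begin{Thm}\label{universal}
Let $r\geq2$. For every action of a CQG algebra $\mathcal O$ on the quantized
building there is a unique Hopf $*$-algebra morphism $\mathcal O\to\mathcal H$
through which the action factors.
\end{Thm}
\begin{proof}
For a unitary corepresentation $v=(v_{ab})$ of $\mathcal O$ on $E$, put
$\varphi_v(x):=(v_{ab}\triangleright x)_{a,b}$. This is a normal unital
$*$-homomorphism which maps $M_S$ into $M_S\otimes\End(E)$. We have
$\varphi_{v\otimes w}=(\varphi_v\otimes\mathrm{id})\circ\varphi_w$, and
intertwiners of corepresentations intertwine the associated homomorphisms.

To check the index condition, fix $S$. The normal unital $*$-homomorphisms
$M_S\to M_S\otimes\End(E)$ form a $C^*$-tensor category under composition, if
we take as morphisms the intertwining elements of $M_S\otimes\Hom(E,E')$. Its
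unit is simple, because $M_S$ is a factor. The conjugate corepresentation of
$v$ provides a conjugate of $\varphi_v|_{M_S}$ in this category. An object
with a conjugate has a finite-dimensional endomorphism algebra
\cite[\S2.2]{NT2}. For $\varphi_v|_{M_S}$ that algebra is the relative
commutant of $\varphi_v(M_S)$. So $\varphi_v$ is a collineation.

By Theorem \ref{main} there is a unique unitary corepresentation $v'$ of
$\mathcal H$ on $E$ with $\varphi_{v'}=\varphi_v$. The same theorem shows that
an intertwiner from $v$ to $w$ is an intertwiner from $v'$ to $w'$. Hence
$v_{ab}\mapsto v'_{ab}$ is a well defined coalgebra map
$\mathcal O\to\mathcal H$. By uniqueness it is unital and
$(v\otimes w)'=v'\otimes w'$, so it is a Hopf algebra morphism. It preserves
the involution, since $v_{ab}^*=\mathsf S(v_{ba})$. The action factors through
it by construction. Any morphism with this property must send $v$ to $v'$.
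\end{proof}

Thus $\mathcal H$ is determined by the building. So is its Hopf $*$-subalgebra
$\C_q[U]$: by Theorem \ref{rigidity}, isomorphisms of buildings act on
$\mathcal H$ by diagram isomorphisms and by conjugation with elements of
$T_\ad$, and these preserve $\C_q[U]$.

\begin{Cor}
Every action of a finite quantum group on the quantized building factors
through a finite subgroup of $T_\ad$.
\end{Cor}
\begin{proof}
For $\lambda\neq0$ the tensor powers of $tC^\lambda$ have irreducible
constituents of unbounded dimension. So a finite-dimensional Hopf subalgebra
of $\mathcal H$ is spanned by elements of $T_\ad$.
\end{proof}

\begin{rem}\label{open}
The rank condition is necessary, since for $SU(2)$ the building consists of
the single algebra $\B(l_2)$ for every $q$. The restriction to
finite-dimensional $E$ also matters. Left translation, combined with
$\pi_\sigma$ for $\sigma\neq e$, gives maps which preserve the $M_S$ and have
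an infinite-dimensional parameter space. They correspond to the points of $U$
outside $T$ in the picture of section 2. Proposition \ref{regular} does not
apply to such maps, and we have not determined all locally compact quantum
groups that act on the building.
\end{rem}

\end{document}
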